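# The third dual of a double vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Konieczna and Urbański that a double vector bundle is canonically isomorphic to its third right dual. The graph of the isomorphism is obtained as the set of linear extensions of a single linear form. No decomposition of the bundle is used.

## 1. Introduction

Double vector bundles go back to Pradines [**9**]. The basic examples are the tangent and cotangent bundles of a vector bundle $E$, and the basic fact about their duals is the isomorphism $\mathsf T^*E\simeq\mathsf T^*E^*$ behind the Legendre transformation. Konieczna and Urbański [**5**] found its general form: three successive right duals of a double vector bundle $K$ lead back to $K$, and the graph of the isomorphism is a relation $\mathcal R_K$ defined by the three evaluations. Mackenzie [**6**] obtained an equivalent result independently.

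The proof in [**5**] verifies in turn that $\mathcal R_K$ respects the projections, is linear, has trivial kernel and cokernel, and is everywhere defined. Mackenzie [**7**, §3] pairs the two duals of $K$ through an auxiliary element. He shows that the pairing is independent of this element, bilinear, nondegenerate and compatible with the double structures, and then dualizes the resulting morphism (see also [**2**]). The arguments in [**1**], [**4**], [**8**] and [**12**] rest on the existence of decompositions or adapted coordinates. Duality is approached through the cotangent bundle of $K$ in [**3**].

Here we observe that $\mathcal R_K$ is, by its definition, the set of all linear extensions of one linear form. It is therefore an affine bundle modelled on the core of $K$. So are $K$ and its third dual, and the projections of $\mathcal R_K$ onto them turn out to be affine maps with linear parts $\pm\mathrm{id}$. This shows at once that $\mathcal R_K$ is everywhere defined, single-valued, bijective, and smooth in both directions. The argument needs no check of independence of choices, nondegeneracy or additivity, and no decomposition theorem.

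The model for this observation is Tulczyjew's Lagrangian submanifold generated by a function on a constraint [**11**]. For $K=\mathsf T^*E$ the graph is described in that way in the introduction to [**5**]. From [**3**] we borrow the view of $K$ as an affine bundle over the product of its sides, and the use of homogeneity to prove linearity. Step 3 of our proof is a special case of the first step of the proof in [**5**].

Sections 2 and 3 construct the objects that appear in the statement. This material is known ([**10**], [**5**], [**7**]) and is presupposed by every proof of the theorem. We prove it so that the text depends only on the definition of a double vector bundle. The theorem and its proof are in Section 4.

## 2. Double vector bundles

All bundles are real, smooth and of finite rank.

**Definition 1.** A *double vector bundle* is a commutative square of vector bundles
$$\tau_r\colon K\to E,\qquad \tau_l\colon K\to F,\qquad E\to M,\qquad F\to M,$$
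in which the projection, addition and zero section of each structure on $K$ are vector bundle morphisms for the other structure. An *isomorphism* is a diffeomorphism which is a vector bundle isomorphism for both structures.

We write $+_r,\cdot_r,0_r$ and $+_l,\cdot_l,0_l$ for the right and left operations and zero sections, and $K_e$ for the right fiber over $e\in E_m$. The map $v\mapsto t\cdot_l v$ is right-additive by the axiom for $+_r$. Being continuous, it is right-linear.

The *core* is $C=\ker\tau_r\cap\ker\tau_l$. The two structures on $C_m$ have the same zero, since $0_r$ is linear. They have the same addition, since
$$c+_lc'=(c+_r0)+_l(0+_rc')=(c+_l0)+_r(0+_lc')=c+_rc',$$
and so, by continuity, the same multiplication by numbers. Over the zero section of $E$, the map $0_l$ is a linear section of $\tau_l$. Hence $K_{0_m}=0_l(F_m)\oplus C_m$, and $C$ is a vector bundle over $M$.

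**Proposition 2.** *For $e\in E_m$ put $\iota_e c=0_r(e)+_l c$. The sequence*
$$0\longrightarrow C_m\xrightarrow{\ \iota_e\ }K_e\xrightarrow{\ \tau_l\ }F_m\longrightarrow 0\tag{1}$$
*is exact.*

*Proof.* The map $\iota_e$ is linear because $+_l$ is right-linear. On the left fiber $\tau_l^{-1}(0_m)$, the linear map $\tau_r$ has kernel $C_m$ and sends $0_r(e)$ to $e$. So $\iota_e$ is a bijection of $C_m$ onto $K_e\cap\ker\tau_l$.

The map $\tau_l\colon K_e\to F_m$ is onto for $e=0_m$, hence for $e$ near $0_m$. It is then onto for all $e$, because left multiplication by $t$ carries $K_e$ into $K_{te}$ and preserves $\tau_l$. ∎

## 3. The right dual

Let $\pi_l\colon K^*\to E$ be the vector bundle dual to $\tau_r$, with fibers $K_e^*$. It will be the *left* structure of the right dual. The sequence dual to (1),
$$0\longrightarrow F_m^*\xrightarrow{\ \tau_l^*\ }K_e^*\xrightarrow{\ \pi_r\ }C_m^*\longrightarrow 0,\qquad \pi_r=\iota_e^*,\tag{2}$$
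provides a second projection $\pi_r\colon K^*\to C^*$.

**Proposition 3.** *There is a unique vector bundle structure on $\pi_r$ for which $\pi_l$ is linear and*
$$\langle s\cdot_l v+_l t\cdot_l v',\ s\cdot_r a+_r t\cdot_r a'\rangle=s\langle v,a\rangle+t\langle v',a'\rangle\tag{3}$$
*whenever both sides are defined. It makes $K^*$ a double vector bundle.*

*Proof.* Let $a\in K_e^*$ and $a'\in K_{e'}^*$ lie over $\kappa\in C_m^*$, and put $e''=se+te'$. By (1), the linear map
$$(K_e\times_F K_{e'})\times C_m\to K_{e''},\qquad (v,v',c)\mapsto(s\cdot_l v+_l t\cdot_l v')+_r\iota_{e''}c,$$
is onto, and its kernel consists of the triples $(\iota_ec_1,\iota_{e'}c_2,-sc_1-tc_2)$. The form $s\langle v,a\rangle+t\langle v',a'\rangle+\langle c,\kappa\rangle$ vanishes on this kernel. Hence exactly one element of $K^*_{e''}$ over $\kappa$ has the values prescribed by (3). This defines $+_r$ and $\cdot_r$ and proves uniqueness. The operations are left-linear in $(a,a')$. They are smooth, since a surjection of vector bundles has smooth local right inverses.

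By (1), two forms on $K_e$ over $\kappa$ are equal if they agree on one vector over each $f\in F_m$. So (3) transfers each vector space axiom from the fibers of $\tau_l$ to the fibers of $\pi_r$. The zero over $\kappa$ is the form $0\oplus\kappa$ on $0_l(F_m)\oplus C_m$.

By (2), a local frame $(e_i)$ of $E$ lifts through $\pi_l$ to local sections $(a_i)$ of $\pi_r$. In terms of the right operations, each $a$ over $\kappa$ is uniquely $\sum t_ia_i(\kappa)+(\eta\oplus\kappa)$ with $t_i\in\mathbb R$ and $\eta\in F_m^*$. The $t_i$ and $\eta$ depend smoothly and linearly on $a$, which gives local triviality.

Both projections and the section $\kappa\mapsto0\oplus\kappa$ are linear by construction. The remaining axioms of Definition 1 follow from the left-linearity of $+_r$ and $\cdot_r$. ∎

This is the right dual $K^{*_r}$ of [**5**]. The map $\tau_l^*$ identifies its core with $F^*$. For $e=0_m$, the definitions of the two maps in (2) read
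$$\langle c,a\rangle=\langle c,\pi_ra\rangle,\qquad\langle v,\eta\rangle=\langle\tau_lv,\eta\rangle,\tag{4}$$
where $v\in K_{0_m}$, $a\in K^*_{0_m}$, and $c\in C_m$, $\eta\in F_m^*$ are core elements.

## 4. Canonical isomorphisms

We iterate the construction, identifying vector bundles over $M$ with their second duals.

| | left projection | right projection | core |
|---|---|---|---|
| $v\in K$ | $\tau_l$ onto $F$ | $\tau_r$ onto $E$ | $C$ |
| $a\in K^*$ | $\pi_l$ onto $E$ | $\pi_r$ onto $C^*$ | $F^*$ |
| $\alpha\in K^{**}$ | $\xi_l$ onto $C^*$ | $\xi_r$ onto $F$ | $E^*$ |
| $\varphi\in K^{***}$ | $\vartheta_l$ onto $F$ | $\vartheta_r$ onto $E$ | $C$ |

The relation $\mathcal R_K\subset K\times_MK^{***}$ of [**5**] consists of the pairs $(v,\varphi)$ such that
$$\langle a,\alpha\rangle=\langle v,a\rangle+\langle\alpha,\varphi\rangle\tag{5}$$
for all $(a,\alpha)$ with
$$\pi_la=\tau_rv,\qquad\pi_ra=\xi_l\alpha,\qquad\xi_r\alpha=\vartheta_l\varphi.\tag{6}$$

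**Theorem 4** (Konieczna and Urbański). *The relation $\mathcal R_K$ is the graph of an isomorphism of double vector bundles $K\to K^{***}$. This isomorphism induces the identity on $E$ and $F$, and minus the identity on $C$.*

*Proof.* **Step 1: $\mathcal R_K$ is an affine bundle.** Put $B=E\times_MF$. The projection $(\pi_l,\xi_r)$ makes $V=K^*\times_MK^{**}$ a vector bundle over $B$. Its dual bundle is $K\times_MK^{***}$, with projection $(\tau_r,\vartheta_l)$ and with the right side of (5) as the pairing. By (2), the fiberwise linear map
$$\delta\colon V\to C^*,\qquad\delta(a,\alpha)=\pi_ra-\xi_l\alpha,$$
is onto in each fiber, so its kernel $W$ is a subbundle. Formula (3), applied to $K^*$, says that $\lambda(a,\alpha)=\langle a,\alpha\rangle$ is a *linear* form on $W$.

Conditions (5) and (6) now say exactly that the linear form $(v,\varphi)$ extends $\lambda$. Extensions exist, and they differ by the annihilator of $W$, which is the image of the injection $\delta^*$. Thus $\mathcal R_K$ is a closed affine subbundle of $K\times_MK^{***}\to B$, modelled on the pull-back of $C$. Over $(e,f)\in B$, an element $c\in C_m$ acts by
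$$(v,\varphi)\mapsto(v+_r\iota_ec,\ \varphi-_l\xi_l^*c).\tag{7}$$

**Step 2: $\mathcal R_K$ is homogeneous.** For $t\neq0$, each of the invertible substitutions
$$(v,a,\alpha,\varphi)\mapsto(t\cdot_lv,\ t\cdot_ra,\ \alpha,\ t\cdot_l\varphi),$$
$$(v,a,\alpha,\varphi)\mapsto(t\cdot_rv,\ a,\ t\cdot_l\alpha,\ t\cdot_r\varphi)$$
preserves (6). By (3) and bilinearity, each multiplies all three terms of (5) by $t$. So $\mathcal R_K$ is invariant under left and right multiplication by $t$. Since $\mathcal R_K$ is closed, this holds also for $t=0$.

**Step 3: $\mathcal R_K$ preserves the sides.** Let $(v,\varphi)\in\mathcal R_K$ lie over $(e,f)=(\tau_rv,\vartheta_l\varphi)$. Take core elements $\eta\in F_m^*\subset K^*$ and $\varepsilon\in E_m^*\subset K^{**}$. By Step 2 we may apply (5) to $(0\cdot_lv,\,0\cdot_l\varphi)$ with $(a,\alpha)=(\eta,0_r(f))$, and to $(0\cdot_rv,\,0\cdot_r\varphi)$ with $(a,\alpha)=(0_l(e),\varepsilon)$. By (4), the results are
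$$\langle f,\eta\rangle=\langle\tau_lv,\eta\rangle+0,\qquad\langle e,\varepsilon\rangle=0+\langle\vartheta_r\varphi,\varepsilon\rangle.$$
Hence $\tau_lv=f$ and $\vartheta_r\varphi=e$.

**Step 4: conclusion.** By (1) for $K$ and (2) for $K^{**}$, the maps
$$(\tau_r,\tau_l)\colon K\to B,\qquad(\vartheta_r,\vartheta_l)\colon K^{***}\to B$$
are affine bundles modelled on the pull-back of $C$, which acts by $v\mapsto v+_r\iota_ec$ and $\varphi\mapsto\varphi+_l\xi_l^*c$. By Step 3, the two projections
$$K\longleftarrow\mathcal R_K\longrightarrow K^{***}$$
cover the identity of $B$. By (7) they are affine, with linear parts $\mathrm{id}$ and $-\mathrm{id}$. They are therefore diffeomorphisms, and $\mathcal R_K$ is the graph of a diffeomorphism $K\to K^{***}$ over $B$.

By Step 2, this diffeomorphism is homogeneous on every right fiber and every left fiber. A smooth map of vector spaces with $g(tx)=tg(x)$ is linear, as differentiation at $t=0$ gives $g(x)=Dg(0)x$. So we have an isomorphism of double vector bundles. Finally, (7) applied to $(0,0)\in\mathcal R_K$ gives $(c,-c)\in\mathcal R_K$. ∎

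### Example

For $K=\mathsf T^*E$ the three duals are $\mathsf TE$, $\mathsf TE^*$ and $\mathsf T^*E^*$. Here $B=E\times_ME^*$, the bundle $V$ is the restriction of $\mathsf T(E\times E^*)$ to $B$, and $W=\mathsf TB$. The form $\lambda$ is the differential of the evaluation $B\to\mathbb R$. Its extensions make up the Lagrangian submanifold generated by that function, so Step 1 reduces to the classical description of $\mathsf T^*E\simeq\mathsf T^*E^*$.

### Identification of isomorphisms

**Proposition 5** ([**5**]). *If $\Phi\colon K\to K'$ is an isomorphism of double vector bundles, then*
$$\mathcal R_K^{-1}\circ\Phi^{***}\circ\mathcal R_{K'}=\Phi^{-1}.$$

*Proof.* The structure of the dual is determined by (2) and (3), so the transpose of an isomorphism is an isomorphism. The four maps $\Phi$, $(\Phi^*)^{-1}$, $\Phi^{**}$, $(\Phi^{***})^{-1}$ preserve (6) and each term of (5). Hence $\mathcal R_{K'}\circ\Phi=(\Phi^{***})^{-1}\circ\mathcal R_K$. ∎

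### Remark

Replacing $v$ by $(-1)\cdot_rv$, or $\varphi$ by $(-1)\cdot_l\varphi$, preserves (6) and reverses the sign of one term on the right of (5). Both replacements are automorphisms. So the three other choices of signs considered in [**5**] also define isomorphisms.
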